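# A short proof of the limit theorem for blockwise top-two estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Haufs studied the pseudo-maximum likelihood estimator based on the two largest observations in each block of a heavy-tailed stationary time series. They showed that it is in general inconsistent, that it is asymptotically normal around its limit for both disjoint and sliding blocks, and that it can be corrected. We give a short, self-contained proof. It treats both kinds of blocks at once and needs weaker mixing and moment assumptions.

## 1. Known results and what is new

Welsch [W] described the possible limit laws of the two largest observations of a strongly mixing sequence. Bücher and Haufs [BH] determined the behaviour of the estimator obtained by fitting the law that belongs to independent data. Their main result consists of Theorems 4.7 and 4.9 and Corollary 4.10. It rests on Theorems 3.4 and 3.8–3.10 for general triangular arrays. (Numbers refer to the revised arXiv version.) We reprove all of these statements.

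We know of no proof other than the one in [BH]. It adapts the arguments of Bücher and Segers for block maxima [BS1, BS2] and refers to those papers for several steps, including the sliding-blocks central limit argument. The central limit theorems in [BS2] and [BSt, Theorem 2.3] assume $(n/r)^{1+\omega}\alpha(r)\to0$ and moments of order $2+\nu$ with $\nu>2/\omega$. Here $n$ is the sample size, $r$ the block size and $\alpha(\cdot)$ the mixing coefficient.

Our proof makes four simplifications.

1. **One identity controls the estimator.** Identity (7) below gives both consistency and the linear expansion. No lemma excluding ties is needed, and only finitely many empirical moments have to be controlled.
2. **Shortening a block requires no estimate.** The relevant events are nested and have the same limiting probability. This replaces Lemmas B.3–B.5 of [BH]. The joint law of overlapping blocks then follows by continuous mapping, in place of the long case analysis in their Lemma B.6.
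3. **Small blocks are treated exactly like big blocks.** Both sums are asymptotically normal for the same reason, so we never bound the variance of a long sum. One argument covers disjoint and sliding blocks.
4. **One use of Tonelli's theorem gives the disjoint-blocks covariance.** This replaces the computer-assisted calculation in their Lemma E.1.

As a result, $(n/r)\alpha(r)\to0$ and any $\nu>0$ suffice. This also closes a small gap: Condition 4.4 of [BH] assumes $\nu>1/\omega$, whereas the proofs there use $\nu>2/\omega$.

Some ingredients are borrowed. The monotone form of the likelihood equation is familiar from Weibull estimation [FB, BK]. Cutting two overlapping blocks into three pieces comes from [BS2]. Bernstein's blocking with fixed lengths is the textbook approach to $m$-dependent sequences [BD, Theorem 6.4.2].

Besides elementary facts on weak convergence and Lyapunov's central limit theorem, we use two classical results.

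* If a sequence $(\sigma_r)$ is regularly varying with index $\theta$ and $j_r/r\to\tau\in(0,\infty)$, then $\sigma_{j_r}/\sigma_r\to\tau^\theta$ [BGT, Theorems 1.5.2 and 1.9.5].
* Let $F_1,\dots,F_N$ be complex random variables of modulus at most one. If they depend on successive stretches of a time series that are at distance at least $\ell$ from each other, then [VR]

$$
\Big|E\prod_jF_j-\prod_jEF_j\Big|\le16(N-1)\,\alpha(\ell).\tag{1}
$$

## 2. The theorem

### The limit law and its constants

Fix $\alpha_0>0$ and a concave nonincreasing function $\rho$ on $[0,1]$ with $0\le\rho(\eta)\le1-\eta$. Put $\rho_0=\rho(0)$, so that $\rho_0(1-\eta)\le\rho(\eta)\le\rho_0$. Thus $\rho_0=0$ means $\rho\equiv0$, and $\rho_0=1$ means $\rho(\eta)=1-\eta$, which is the case arising from independent data.

The *Fréchet–Welsch law* $P$ is the law of a pair $X\ge Y>0$ for which $U=X^{-\alpha_0}$ and $V=Y^{-\alpha_0}$ satisfy

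$$
\Pr(U\ge u,\ V\ge v)=e^{-v}\{1+v\rho(u/v)\},\qquad 0\le u\le v,\quad v>0.\tag{2}
$$

Taking $u=v$ and $u=0$ shows that $U$ is standard exponential and $V$ has density $(1-\rho_0+\rho_0v)e^{-v}$. For $q\in[0,1]$, and with $\gamma$ Euler's constant, define

$$
\begin{aligned}
\Upsilon_q(w)&=\int_0^\infty v^w(1-q+qv)e^{-v}\,dv=\Gamma(1+w)(1+qw)&&(w>-1),\\
\Pi_q(w)&=\frac1w-(\log\Upsilon_q)'(w)+\frac q2-\gamma&&(w>0).
\end{aligned}
$$

By Hölder's inequality $\log\Upsilon_q$ is convex, so $\Pi_q'<0$. Moreover

$$
\Pi_q(0+)=\infty,\qquad \Pi_q(1)=-\frac{q(1-q)}{2(1+q)}.
$$

Hence $\Pi_q$ has a unique zero $\varpi_q\in(0,1]$, and $\varpi_q=1$ exactly when $q\in\{0,1\}$. The formula for $\Pi_q(w)$ is smooth on $\{w>0,\ 1+qw>0\}$. By the implicit function theorem, $q\mapsto\varpi_q$ is smooth on $[0,1]$, endpoints included.

Write $\varpi=\varpi_{\rho_0}$, $\Upsilon=\Upsilon_{\rho_0}$ and $L(a)=EY^{-a}=\Upsilon(a/\alpha_0)$. Set

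$$
\alpha_1=\varpi\alpha_0,\quad \lambda=L(\alpha_1),\quad s_1=(2/\lambda)^{1/\alpha_1},\quad m=-\frac{L'(\alpha_1)}{\lambda},\quad D=\frac1{\alpha_1^{2}}+(\log L)''(\alpha_1)>0,
$$

$$
f=(f_1,f_2,f_3,f_4)^\top=\big(y^{-\alpha_1}\log y,\ y^{-\alpha_1},\ \log y,\ \log x\big)^\top .
$$

Since $E\log U=-\gamma$ and $E\log V=\rho_0-\gamma$, we have $Pf=(m\lambda,\ \lambda,\ (\gamma-\rho_0)/\alpha_0,\ \gamma/\alpha_0)^\top$. The equation $\Pi_{\rho_0}(\varpi)=0$ therefore reads

$$
1/\alpha_1=-m+\tfrac12P(f_3+f_4).\tag{3}
$$

With the row vectors $\beta=D^{-1}(1/\lambda,\,-m/\lambda,\,-\frac12,\,-\frac12)$ and $e_2=(0,1,0,0)$, put

$$
\mathbf M=\begin{pmatrix}\beta\\ \frac{s_1}{\alpha_1}\{(m-\log s_1)\beta-e_2/\lambda\}\end{pmatrix},\qquad
\mathbf J=\begin{pmatrix}1/\varpi&0\\ \alpha_1^{-1}\log s_1&1/s_1\end{pmatrix}.
$$

The matrices $\mathbf M$ and $\mathbf{JM}$ are $M_{\rho_0}(\alpha_0)$ and $M^{\rm bc}_{\rho_0}(\alpha_0)$ of [BH]. For $\rho_0=1$, $\mathbf J$ is the identity and

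$$
\alpha_1=\alpha_0,\quad\lambda=2,\quad s_1=1,\quad m=\frac{2\gamma-3}{2\alpha_0},\quad D=\frac{2\pi^2-3}{12\alpha_0^2},
$$

which gives their explicit matrix $M_1(\alpha_0)$.

Finally, let $0<\zeta<1$. Take independent pairs $T_1,T_2,T_3$ distributed as $\tau^{1/\alpha_0}(X,Y)$ with $\tau=\zeta,\ 1-\zeta,\ \zeta$, respectively. Write $T\oplus T'$ for the two largest of the four entries of $T$ and $T'$, in decreasing order. Define

$$
Z_\zeta=T_1\oplus T_2,\qquad \tilde Z_\zeta=T_2\oplus T_3.
$$

The pair $(Z_\zeta,\tilde Z_\zeta)$ is exchangeable. In Section 4 we check that its bivariate distribution functions are the functions $K_{\rho,\alpha_0,\zeta}$ of [BH]. For a scalar or vector function $g$, put

$$
\Sigma(g)=\begin{cases}\operatorname{Var}g(X,Y)&\text{for disjoint blocks},\\[2pt] 2\int_0^1\operatorname{Cov}\big(g(Z_\zeta),g(\tilde Z_\zeta)\big)\,d\zeta&\text{for sliding blocks}.\end{cases}\tag{4}
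$$

### The estimators

Let $(\xi_t)_{t\in\mathbb Z}$ be strictly stationary, with strong mixing coefficients $\alpha(\ell)$. Let $M_r\ge S_r$ be the two largest of $\xi_1,\dots,\xi_r$, counted with multiplicity.

We observe $\xi_1,\dots,\xi_n$ and choose a block size $r=r_n$. The *sliding blocks* are all sets $\{t+1,\dots,t+r\}\subset\{1,\dots,n\}$. The *disjoint blocks* are those for which $r$ divides $t$. Fix one of the two schemes and a constant $c>0$. From each block take the two largest observations, and replace each by its maximum with $c$. Let $\mathbb P_n$ be the empirical measure of these pairs after division by the constant $\sigma_r$ in (A) below.

The estimator $(\hat\alpha,\hat\sigma)$ maximises the likelihood belonging to $\rho(\eta)=1-\eta$. By scale equivariance, this means that $(\hat\alpha,\hat s)=(\hat\alpha,\hat\sigma/\sigma_r)$ maximises

$$
2\log a+2a\log s-(a+1)\,\mathbb P_n[\log(xy)]-s^a\,\mathbb P_n[y^{-a}],\qquad a,s>0.\tag{5}
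$$

Given an estimator $\hat\rho_0\in[0,1]$ of $\rho_0$, the corrected estimator is defined by

$$
(\tilde\alpha,\tilde s)=(\tilde\alpha,\tilde\sigma/\sigma_r)=\Phi(\hat\alpha,\hat s,\hat\rho_0),\qquad \Phi(a,s,q)=\Big(a/\varpi_q,\ s\{\Upsilon_q(\varpi_q)/2\}^{1/a}\Big).
$$

### Assumptions and statement

**(A)** $(M_r,S_r)/\sigma_r\Rightarrow P$ as $r\to\infty$, where $(\sigma_r)$ is regularly varying with index $1/\alpha_0$.

**(B)** $r\to\infty$, $n/r\to\infty$ and $(n/r)\,\alpha(r)\to0$.

**(C)** For some $\nu>0$, the variables $\log^+\{(M_r\vee1)/\sigma_r\}$ and $\{(S_r\vee1)/\sigma_r\}^{-\alpha_1}$ are bounded in $L^{2+\nu}$ as $r\to\infty$.

**(D)** $\sqrt{n/r}\,\big\{Ef\big((M_r\vee c,\,S_r\vee c)/\sigma_r\big)-Pf\big\}\to B\in\mathbb R^4$.

**Theorem 1.** *Assume (A)–(C). The following statements hold for both disjoint and sliding blocks.*

**(a)** *With probability tending to one, (5) has a unique maximiser, and $(\hat\alpha,\hat\sigma/\sigma_r)\to(\alpha_1,s_1)$ in probability. The limit is $(\alpha_0,1)$ if and only if $\rho(\eta)=1-\eta$. It is $(\alpha_0,2^{1/\alpha_0})$ if $\rho\equiv0$.*

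**(b)** *If (D) also holds, then $W_n:=\sqrt{n/r}\,(\mathbb P_nf-Pf)\Rightarrow N_4(B,\Sigma(f))$ and*

$$
\sqrt{n/r}\begin{pmatrix}\hat\alpha-\alpha_1\\ \hat\sigma/\sigma_r-s_1\end{pmatrix}=\mathbf MW_n+o_P(1).
$$

**(c)** *If $\hat\rho_0\to\rho_0$ in probability, then $(\tilde\alpha,\tilde\sigma/\sigma_r)\to(\alpha_0,1)$ in probability. If (D) holds and $\hat\rho_0-\rho_0=o_P(\sqrt{r/n})$, then*

$$
\sqrt{n/r}\begin{pmatrix}\tilde\alpha-\alpha_0\\ \tilde\sigma/\sigma_r-1\end{pmatrix}=\mathbf{JM}W_n+o_P(1).
$$

**(d)** *For disjoint blocks, $\Sigma(f)$ depends on $\rho$ only through $\rho_0$ and $\rho_1=\int_0^1z^{-1}\{\rho_0-\rho(z)\}\,dz$. Its entries are given explicitly by (11) below.*

### Comparison with the statement in [BH]

Conditions 4.1, 4.3 and 4.4 of [BH], with their standing assumptions on $r$, imply (A)–(C). Their Condition 4.5 is (D) for some truncation constant $c_0$, and their conclusion is asserted for every $c>0$.

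To pass from $c_0$ to $c$, use their Condition 4.2 (disjoint case) or 4.8 (sliding case). These say that, with probability tending to one, the second maxima of all disjoint blocks of length $r$, respectively $\lfloor r/2\rfloor$, exceed any given constant. Every sliding block contains one of the blocks of length $\lfloor r/2\rfloor$. So in both cases truncation at $c$ and at $c_0$ gives the same $\mathbb P_n$ with probability tending to one.

Theorem 1 therefore contains Theorems 4.7 and 4.9 and Corollary 4.10 of [BH]. The numbers $s_{ij}$ in their Theorem 4.9 are by definition the integrals in (4). We do not repeat the separate computer-algebra evaluation of those integrals in their Lemma E.2, which the limit theorem does not use.

## 3. The estimator

This section involves no time series. Its one proposition also gives Theorems 3.4 and 3.8–3.10 of [BH]: their Conditions 3.3 and 3.7 imply the hypotheses of (i) and (ii), respectively, and the expansions can be multiplied by their rate $v_n$.

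**Proposition 2.** *Let $\mathbb P_n$ be the empirical measure of any finite random sample in $(0,\infty)^2$. Suppose that $\Delta:=\mathbb P_nf-Pf=o_P(1)$ and that $\mathbb P_n[y^{-\alpha_1-\varepsilon}+y^{-\alpha_1+\varepsilon}]=O_P(1)$ for some $\varepsilon>0$.*

*(i) With probability tending to one, (5) has a unique maximiser, and $(\hat\alpha,\hat s)=(\alpha_1,s_1)+o_P(1)$.*

*(ii) If also $\mathbb P_nf_0=Pf_0+o_P(1)$ for $f_0=y^{-\alpha_1}\log^2y$, then*
$$(\hat\alpha-\alpha_1,\ \hat s-s_1)^\top=(\mathbf M+o_P(1))\Delta.$$

*(iii) If $\hat\rho_0=\rho_0+o_P(1)$, then $(\tilde\alpha,\tilde s)=(\alpha_0,1)+o_P(1)$. If the hypothesis of (ii) holds as well, then*
$$(\tilde\alpha-\alpha_0,\ \tilde s-1)^\top=(\mathbf{JM}+o_P(1))\Delta+O_P(|\hat\rho_0-\rho_0|).$$

*Proof.* (i) Put $L_n(a)=\mathbb P_n[y^{-a}]$. For fixed $a$, (5) is maximal exactly at $s=\{2/L_n(a)\}^{1/a}$. After substituting this value, its derivative in $a$ is $2\{1/a-\phi_n(a)\}$, where

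$$
\phi_n(a)=(\log L_n)'(a)+\tfrac12\mathbb P_n(f_3+f_4).
$$

By Hölder's inequality, $\phi_n$ is nondecreasing. By (3),

$$
\delta_n:=\frac1{\alpha_1}-\phi_n(\alpha_1)=\frac{\Delta_1-m\Delta_2}{\lambda+\Delta_2}-\frac{\Delta_3+\Delta_4}2=(D\beta+o_P(1))\Delta=o_P(1).\tag{6}
$$

So $\phi_n(\alpha_1)>0$ with probability tending to one. On this event $1/a-\phi_n(a)$ decreases strictly from $+\infty$ to negative values. Its unique zero $\hat\alpha$ gives the unique maximiser, and

$$
\delta_n=\Big\{\frac1{\alpha_1}-\frac1{\hat\alpha}\Big\}+\big\{\phi_n(\hat\alpha)-\phi_n(\alpha_1)\big\}.\tag{7}
$$

The two terms cannot have opposite signs. Hence $|1/\alpha_1-1/\hat\alpha|\le|\delta_n|$, and $\hat\alpha\to\alpha_1$ in probability.

For $|a-\alpha_1|\le\varepsilon/2$ and $j\le3$ we have $y^{-a}|\log y|^j\le C(y^{-\alpha_1-\varepsilon}+y^{-\alpha_1+\varepsilon})$. The first three derivatives of $L_n$ are therefore $O_P(1)$, uniformly on this interval. Consequently, uniformly for $a$ between $\alpha_1$ and $\hat\alpha$,

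$$
(L_n,L_n',L_n'')(a)=\mathbb P_n(f_2,-f_1,f_0)+o_P(1).\tag{8}
$$

In particular $\hat s=\{2/L_n(\hat\alpha)\}^{1/\hat\alpha}\to s_1$ in probability.

(ii) Now the right side of (8) is $(L,L',L'')(\alpha_1)+o_P(1)$. The mean value theorem turns (7) into $\delta_n=(D+o_P(1))(\hat\alpha-\alpha_1)$. By (6),

$$
\hat\alpha-\alpha_1=(\beta+o_P(1))\Delta .
$$

In the same way,

$$
L_n(\hat\alpha)-\lambda=\Delta_2-(m\lambda+o_P(1))(\hat\alpha-\alpha_1)=(e_2-m\lambda\beta+o_P(1))\Delta .
$$

The map $(a,l)\mapsto(2/l)^{1/a}$ has gradient $-(s_1/\alpha_1)(\log s_1,\ 1/\lambda)$ at $(\alpha_1,\lambda)$. Applying it to the last two displays gives the second row of $\mathbf M$.

(iii) The map $\Phi$ is smooth. At $(\alpha_1,s_1,\rho_0)$ its value is $(\alpha_0,1)$ and its Jacobian in $(a,s)$ is $\mathbf J$. ∎

## 4. Two blocks

For real $s<t$, let $T_n(s,t)$ be the pair of the two largest values of $\xi_i/\sigma_r$ with $\lfloor sr\rfloor<i\le\lfloor tr\rfloor$. Let $Z_n(s)$ be $T_n(s,s+1)$ with both entries truncated from below at $c/\sigma_r$. It comes from a block of length exactly $r$, so its law does not depend on $s$.

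**Lemma 3.** *Assume (A) and (B). If $0<\zeta<1$, then $(Z_n(s),Z_n(s+\zeta))\Rightarrow(Z_\zeta,\tilde Z_\zeta)$. If $\zeta\ge1$, the limit law is $P\otimes P$.*

*Proof.* By (A) and stationarity, the two largest values of $\xi_i/\sigma_r$ in any stretch of $(\tau+o(1))r$ indices, $\tau>0$, converge in law to $\tau^{1/\alpha_0}(X,Y)$. This limit has a continuous distribution function.

Fix $t_0<\dots<t_d$ and $z_1,\dots,z_d\in\mathbb R^2$. Let $E_j=\{T_n(t_{j-1},t_j)\le z_j\}$. Define $E_j'$ in the same way after deleting the last $\ell=\lfloor\sqrt r\rfloor$ indices of the stretch. Then $E_j\subset E_j'$, and the two events have the same limiting probability. Hence $\Pr(E_j'\setminus E_j)\to0$.

The shortened stretches are at least $\ell$ apart, and $\alpha(\ell)\to0$ by (B) and the monotonicity of $\alpha(\cdot)$. Therefore

$$
\Pr\Big(\bigcap_jE_j\Big)=\Pr\Big(\bigcap_jE'_j\Big)+o(1)=\prod_j\Pr(E_j')+o(1)=\prod_j\Pr(E_j)+o(1).
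$$

So the pairs $T_n(t_{j-1},t_j)$ converge jointly to independent limits.

Truncation does not affect these limits, because $c/\sigma_r\to0$. This settles the case $\zeta\ge1$. For $\zeta<1$, cut at $s<s+\zeta<s+1<s+1+\zeta$ and apply the continuous map $\oplus$. ∎

**The distribution functions.** Write $Z_\zeta=(X,Y)$ and $\tilde Z_\zeta=(\tilde X,\tilde Y)$. By Lemma 3, both have law $P$. For $0<y\le x$ put $u=x^{-\alpha_0}$, $v=y^{-\alpha_0}$ and $b=v\{\zeta\rho_0+(1-\zeta)\rho(u/v)\}$. We claim that

$$
\begin{aligned}
\Pr(X\le y,\ \tilde X\le x)&=e^{-v-\zeta u},\\
\Pr(X\le y,\ \tilde Y\le x)&=e^{-v-\zeta u}(1+\zeta\rho_0u),\\
\Pr(Y\le y,\ \tilde X\le x)&=e^{-v-\zeta u}(1+b),\\
\Pr(Y\le y,\ \tilde Y\le x)&=e^{-v-\zeta u}\{1+\rho_0v+\zeta\rho_0u(1+b)\}.
\end{aligned}\tag{9}
$$

By (2), $T_3$ has no entry above $x$ with probability $p_0=e^{-\zeta u}$, and exactly one with probability $p_1=\zeta\rho_0ue^{-\zeta u}$. If $X\le y$, then $T_2$ has no entry above $x$. So the first two probabilities are $e^{-v}p_0$ and $e^{-v}(p_0+p_1)$.

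If $Y\le y$, then $T_2$ has at most one entry above $x$. Let $A$ be the event that $Y\le y$ and $T_2$ has none. On $A$, an entry of $T_1$ or $T_2$ above $y$ is either absent, or lies in $T_1$, or lies in $T_2$. By (2), these three cases give

$$
\Pr(A)=e^{-v}\{1+\zeta v\rho_0+(1-\zeta)v\rho(u/v)\}=e^{-v}(1+b).
$$

The last two probabilities in (9) are $\Pr(A)p_0$ and $\Pr(Y\le y)p_0+\Pr(A)p_1$, which proves the claim. Together with exchangeability, (9) is the list of formulas defining $K_{\rho,\alpha_0,\zeta}$ in [BH].

## 5. One central limit theorem for both schemes

For disjoint blocks, let $\mu$ be counting measure on $\mathbb Z$ and $\kappa=\lfloor n/r\rfloor$. For sliding blocks, let $\mu$ be Lebesgue measure and $\kappa=(n-r+1)/r$. In both cases $\kappa\sim n/r$ and

$$
\mathbb P_ng=\frac1\kappa\int_{[0,\kappa)}g(Z_n(s))\,\mu(ds).
$$

**Lemma 4.** *Assume (A) and (B). Let $g:(0,\infty)^2\to\mathbb R$ be continuous, with $\limsup_nE|g(Z_n(0))|^{2+\delta}<\infty$ for some $\delta>0$. Then*

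$$
G_n:=\sqrt\kappa\,\{\mathbb P_ng-Eg(Z_n(0))\}\Rightarrow N(0,\Sigma(g)).
$$

*Proof.* For an interval $I$, put

$$
H_n(I)=\int_I\{g(Z_n(s))-Eg(Z_n(0))\}\,\mu(ds).
$$

By Minkowski's inequality, $\|H_n(I)\|_{2+\delta}\le C\mu(I)$ for large $n$.

By Lemma 3 and uniform integrability, $\operatorname{Cov}(g(Z_n(s)),g(Z_n(t)))$ converges boundedly to a limit $R(|s-t|)$. Here $R(0)=\operatorname{Var}g(X,Y)$, $R(\zeta)=\operatorname{Cov}(g(Z_\zeta),g(\tilde Z_\zeta))$ for $0<\zeta<1$, and $R(\zeta)=0$ for $\zeta\ge1$. So for each fixed integer $p\ge1$,

$$
\operatorname{Var}H_n([0,p))\to Q(p):=\iint_{[0,p)^2}R(|s-t|)\,\mu(ds)\,\mu(dt).
$$

This equals $pR(0)$ for disjoint blocks and $2\int_0^1(p-\zeta)R(\zeta)\,d\zeta$ for sliding blocks. In both cases $Q(p)/p\to\Sigma(g)$ as $p\to\infty$.

Fix $p\ge2$. Cut $[0,\kappa)$ into $N=\lfloor\kappa/(p+2)\rfloor$ long intervals of length $p$, alternating with $N$ short intervals of length $2$, and a remainder of length less than $p+2$. All intervals are closed on the left and open on the right. Then

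$$
G_n=G_n'+G_n''+o_P(1),
$$

where $G_n'$ and $G_n''$ are the sums of $\kappa^{-1/2}H_n(I)$ over the long and the short intervals, respectively.

For integers $s<t$, the variable $H_n([s,t))$ depends only on the $\xi_i$ with $sr<i\le(t+1)r$. Within either sum the intervals are at least $2$ apart, so the terms depend on stretches of observations at least $r$ apart. The terms of each sum are also identically distributed. By (1), replacing them by independent copies changes the characteristic function of that sum by at most $16N\alpha(r)$, which tends to $0$ by (B). Lyapunov's theorem, applied to each sum separately, gives

$$
G_n'\Rightarrow N\Big(0,\frac{Q(p)}{p+2}\Big),\qquad G_n''\Rightarrow G''\sim N\Big(0,\frac{Q(2)}{p+2}\Big).
$$

The function $z\mapsto|e^{i\theta z}-1|$ is bounded and continuous. Hence, for every real $\theta$,

$$
\limsup_n\Big|Ee^{i\theta G_n}-\exp\Big(-\frac{\theta^2Q(p)}{2(p+2)}\Big)\Big|\le E|e^{i\theta G''}-1|\le|\theta|\sqrt{\frac{Q(2)}{p+2}}.
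$$

Now let $p\to\infty$. ∎

## 6. Proof of Theorem 1

**Parts (a)–(c).** Choose $\varepsilon\in(0,\alpha_1)$ and $\delta>0$ with $(2+\delta)(\alpha_1+\varepsilon)\le(2+\nu)\alpha_1$. On $0<y\le x$, each of the seven functions $f_0,\dots,f_4$ and $y^{-\alpha_1\pm\varepsilon}$ is bounded in absolute value by a multiple of

$$
1+\log^+x+y^{-\alpha_1-\varepsilon}.
$$

Truncating at $c$ instead of $1$ changes each coordinate by a factor between $c\wedge1$ and $c\vee1$. So (C) shows that each of these functions $g$ satisfies the hypothesis of Lemma 4.

Uniform integrability gives $Eg(Z_n(0))\to Pg$, and Lemma 4 then gives $\mathbb P_ng\to Pg$ in probability. Thus all hypotheses of Proposition 2 on $\mathbb P_n$ hold. Under (D), Lemma 4 applied to linear combinations of $f_1,\dots,f_4$ gives $W_n\Rightarrow N_4(B,\Sigma(f))$. Proposition 2 now yields existence, uniqueness and all the limit statements in (a)–(c).

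Finally, we saw in Section 2 that $\alpha_1=\alpha_0$ exactly when $\rho_0\in\{0,1\}$. In these two cases $\lambda=1+\rho_0$. So $s_1=2^{1/\alpha_0}$ if $\rho_0=0$, and $s_1=1$ if $\rho_0=1$.

**Part (d).** By (2), $\Pr(U<u,\ V\ge v)=ve^{-v}\{\rho_0-\rho(u/v)\}$ for $0<u<v$. For $t>0$,

$$
\iint_{U<u<v\le V}tv^{t-1}\,\frac{du}u\,dv=V^t\log(V/U)-\frac{V^t-U^t}t .
$$

By Tonelli's theorem, the left side has mean $\rho_1t\,\Gamma(1+t)$. Since $E(V^t-U^t)/t=\rho_0\Gamma(1+t)$, we obtain

$$
E[V^t\log(V/U)]=\Gamma(1+t)(\rho_0+\rho_1t).\tag{10}
$$

Both sides are analytic for $t>-1$, so (10) holds on that range. Combine it with $EV^t=\Upsilon(t)$ and $E[V^t\log V]=\Upsilon'(t)$. For $s,t>-1/2$ and $\psi=\Gamma'/\Gamma$, this gives

$$
\begin{aligned}
\operatorname{Cov}(V^s,V^t)&=\Upsilon(s+t)-\Upsilon(s)\Upsilon(t),\\
\operatorname{Cov}(V^t,\log U)&=\Gamma(1+t)\big\{(1+\rho_0t)(\psi(1+t)+\gamma)-\rho_1t\big\},\\
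\operatorname{Var}(\log U)&=\pi^2/6 .
\end{aligned}\tag{11}
$$

Now

$$
f(X,Y)=\big(-\alpha_0^{-1}V^\varpi\log V,\ V^\varpi,\ -\alpha_0^{-1}\log V,\ -\alpha_0^{-1}\log U\big)^\top .
$$

Up to the displayed factors $-1/\alpha_0$, every entry of its covariance matrix is obtained from (11) by differentiating at most once in each of $s$ and $t$ and setting $s,t\in\{0,\varpi\}$. The function $\rho$ enters only through $\rho_0$ and $\rho_1$. ∎
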